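\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\pN{{\mathcal N}}
\def\pS{{\mathcal S}}
\def\pU{{\mathcal U}}
\def\pX{{\mathcal X}}
\def\pY{{\mathcal Y}}
\def\hX{\widehat{\mathcal X}}
\def\tN{\widetilde{\mathcal N}}
\def\tY{\widetilde{\mathcal Y}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Skew-symmetric matrices with a given graph]
{Normal forms and isospectral varieties of skew-symmetric matrices
with a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an algebraically closed field in which $2\ne0$, we consider the
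skew-symmetric matrices supported on a graph $G$ with $n$ vertices.
We prove that every cyclic skew-symmetric matrix of size $n$ is
orthogonally similar to one with graph $G$ if and only if $G$ is
connected and has a matching with $\lfloor n/2\rfloor$ edges.

Next we find all graphs for which the coefficients of the
characteristic polynomial generate a prime ideal. If $G$ has no
perfect matching and the union of its maximum matchings is connected,
then every isospectral scheme is a reduced complete intersection with
one or two components, and we determine which. In particular the
nilpotent bidiagonal skew-symmetric matrices of odd size $n\ge3$ form
exactly two components. This answers a question of \DJ okovi\'c,
Rietsch and Zhao in the negative.

The same method gives the components of all isospectral varieties of
symmetric and of general matrices on a connected graph.
\end{abstract}

\subjclass[2020]{15A21, 15A29, 14M10, 05C70}

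\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field whose characteristic
is not $2$, and all matrices have entries in $F$. We write $\chi_A$ for
the characteristic polynomial of $A$, and call $A$ \emph{cyclic} if
$\chi_A$ is also its minimal polynomial. Let $G$ be a simple graph with
vertices $1,\ldots,n$. By $\pS_G$ we mean the space of skew-symmetric
matrices $A=[a_{pq}]$ such that $a_{pq}=0$ unless $pq$ is an edge. If
in addition $a_{pq}\ne0$ for every edge $pq$, then $A$ \emph{has graph}
$G$. The group $\Gamma$ of diagonal matrices with diagonal entries
$\pm1$ acts on $\pS_G$ by conjugation.

When $G$ is a path, $\pS_G$ is the space of bidiagonal matrices studied
by \DJ okovi\'c, Rietsch and Zhao \cite{DRZ}. They found bidiagonal
representatives for the orthogonal similarity classes with elementary
divisors $(t-\la)^s,(t+\la)^s$, $\la\ne0$, and for the class with
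elementary divisor $t^{2s+1}$. They also proved that the nilpotent
bidiagonal matrices of size $n=2s+1$ form a variety of pure dimension
$s$, and asked whether it is irreducible for $n>3$
\cite[Problem 4]{DRZ}. We treat both matters, the existence of
representatives and the geometry of the set of all of them, for general
graphs.

In Section \ref{Rep} we show that $G$ carries a representative of every
cyclic class if and only if it is connected and has a matching with
$\lfloor n/2\rfloor$ edges, see Theorem \ref{forms}. For real matrices
whose nonzero eigenvalues are distinct, the role of matchings was found
by Hassani Monfared and Mallik \cite{HM}. In that case one can perturb
a matrix supported on a matching; the difficulty here comes from the
large Jordan blocks. Nilpotent matrices on some special trees are
constructed in \cite{BVV}, and the nilpotent bidiagonal matrices with
superdiagonal entries $1$ and $i$ are classified in \cite{Bl}.

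Our main result is Theorem \ref{main}. Let $G$ be connected and without
a perfect matching. Then the nilpotent matrices in $\pS_G$ form a
variety which is irreducible up to the action of $\Gamma$ if and only
if the union of the maximum matchings of $G$ is connected. For these
graphs we prove that every isospectral scheme is reduced, and we count
its components. There are never more than two, and two can occur only
for bipartite graphs. As a consequence we find all graphs, with or
without a perfect matching, for which the coefficients of $\chi_A$
generate a prime ideal. For the path with an odd number of vertices
there are two components, so the assertion in \cite[Problem 4]{DRZ} is
false. Section \ref{Comp} closes with two open problems, and Section
\ref{Key} contains the proof of the principal lemma.

Over the complex numbers, the nilpotent varieties of complete and of
complete bipartite graphs are covered by the work of Kostant \cite{K1},
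Kostant and Rallis \cite{KR} and Sekiguchi \cite{Se}. There a reductive
group acts with finitely many orbits. For paths, \cite{DRZ} relies on
the solution of the Toda lattice. Neither tool is available for a
general graph. Instead we enlarge the graph in small steps, in the
order suggested by Edmonds' matching algorithm \cite{Ed}, and follow
the components through each step. The corresponding question for
determinantal ideals of matrices with prescribed zeros has been studied
by Giusti and Merle \cite{GM} and by Conca and Welker \cite{CW}.

Section \ref{Rel} deals with symmetric and with general matrices on a
connected graph, the diagonal being free. In the general case all
isospectral schemes are reduced and irreducible. Thus Kostant's
irreducibility theorems for the nilpotent cone of $\mathfrak{gl}_n$
\cite{K1} and for the quantum cohomology ring of the flag variety of
$\mathrm{SL}_n$ \cite{K2} become two instances of one statement. In the
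symmetric case there are two components when the characteristic
polynomial is a square, and one otherwise. For nilpotent matrices and
the complete graph, a proof in every characteristic other than $2$ was
recently given by Jeffries, Pandey and Singh \cite{JPS}.

\section{Representatives with a given graph}
\label{Rep}

We shall use the classical fact that similar skew-symmetric matrices
over $F$ are orthogonally similar, and likewise for symmetric matrices
(see \cite[Theorem 2.1]{DRZ} and \cite[Lemma 2.4]{JPS}). A
\emph{component} always means an irreducible component, and a
\emph{general} point is a point of a suitable dense open subset.

A \emph{matching} is a set of pairwise disjoint edges. It is
\emph{perfect} if it covers all vertices, and \emph{maximum} if it has
the largest possible size $\nu=\nu(G)$. Put $d=n-2\nu$, and let $E$ be
the edge set of $G$. For a set $U$ of vertices, $A_U$ is the principal
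submatrix of $A$ on $U$, and $A\setminus U$ the one on the complement
of $U$. The terms of a Pfaffian correspond to perfect matchings, so for
$A\in\pS_G$ we have
\[
\chi_A(t)=t^dP_A(t^2),\qquad
P_A(z)=z^\nu+\sum_{j=1}^\nu c_jz^{\nu-j},\qquad
c_j=\sum_{|U|=2j}\Pf(A_U)^2 .
\]

Let $f=z^\nu+\sum_j f_jz^{\nu-j}\in F[z]$. The \emph{isospectral
scheme} $\pX_G(f)\subseteq\pS_G$ is defined by the equations $c_j=f_j$,
and we put $\pN_G=\pX_G(z^\nu)$. To pass from nilpotent matrices to
arbitrary ones we use scaling, as in the nilpotent-Jacobian method of
\cite{DJOD}. Let $\hX_G(f)$ be the cone of pairs
$(A,h)\in\pS_G\times F$ defined by $c_j=f_jh^{2j}$. Its section $h=0$
is $\pN_G$, and its open part $h\ne0$ is isomorphic to
$\pX_G(f)\times F^*$.

The first lemma is proved by the finiteness argument used in \cite{Fr}
and \cite{DRZ}.

\begin{lemma} \label{finite}
Let $M$ be a maximum matching of $G$. The projections
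\[
\pX_G(f)\to F^{E\setminus M},\qquad
\hX_G(f)\to F^{E\setminus M}\times F
\]
are finite and flat of degree $2^\nu\nu!$, and are surjective on every
component. In particular $\pX_G(f)$ is a complete intersection of
dimension $|E|-\nu$.
\end{lemma}

\begin{proof}
Consider the $|E|+1$ forms $c_j-f_jh^{2j}$, $h$, and $a_e$ for
$e\in E\setminus M$. A common zero is a nilpotent matrix supported on
$M$. It is diagonalizable, hence zero. So these forms are a homogeneous
system of parameters. The polynomial ring is therefore free over the
subring they generate, with rank equal to the product of their degrees.
The assertions follow by base change.
\end{proof}

We say that $G$ is obtained from $H$ by \emph{attaching the path}
$v,u,w$ if $v$ is a vertex of $H$, the vertices $u,w$ are new, and the
new edges are $vu$ and $uw$. Then $\nu(G)=\nu(H)+1$, and $d$ is the
same for both graphs. We write $A\in\pS_G$ as $(B,x,y)$, where
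$B\in\pS_H$, $x=a_{vu}$ and $y=a_{uw}$. Expanding the determinants gives
\begin{equation} \label{expand}
\chi_{A\setminus w}=t\chi_B+x^2\chi_{B\setminus v},\qquad
\chi_A=(t^2+y^2)\chi_B+tx^2\chi_{B\setminus v}.
\end{equation}
Define the monic polynomial $Q_B$, of degree $\nu-1$, by
$\chi_{B\setminus v}(t)=t^{d-1}Q_B(t^2)$. Then
\begin{equation} \label{PQ}
P_A(z)=(z+y^2)P_B(z)+x^2Q_B(z).
\end{equation}
Recall also that if $G$ is a tree and $\pi$ is the path from $p$ to
$q$, then
\begin{equation} \label{path}
\adj(tI-A)_{pq}=\pm\chi_{A\setminus\pi}(t)\prod_{e\in\pi}a_e .
\end{equation}

\begin{lemma} \label{even}
Let $T$ be a tree with a perfect matching, let $f(0)\ne0$, and let
$\Omega\subset F^*$ be a finite set containing the roots of $f(t^2)$.
There exists $A\in\pX_T(f)$ such that, for each $\la\in\Omega$, all
entries of $\adj(\la I-A)$ are nonzero.
\end{lemma}

\begin{proof}
This is clear for $\nu=1$, so let $\nu>1$. Contract the edges of the
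perfect matching and take a leaf of the resulting tree. This shows that
$T$ is obtained by attaching a path $v,u,w$ to a tree $H$ with a
perfect matching. Write $f=(z+y_0^2)g$ and choose $B_0\in\pX_H(g)$ by
induction. Let $A=(B,x,y)$ be a general point of a component of
$\pX_T(f)$ through $A_0=(B_0,0,y_0)$. Then $y\ne0$, and $x\ne0$ by
Lemma \ref{finite}.

Let $\la\in\Omega$, and partition $\adj(\la I-A)$ into blocks according
to $H$ and $\{u,w\}$. By \eqref{path}, each entry of the off-diagonal
blocks is an entry of $\adj(\la I-B)$ multiplied by $\pm\la x$ or
$\pm xy$, and so is nonzero. If $\la$ is an eigenvalue of $A$, then
$\adj(\la I-A)$ has rank one and no zero row or column, hence no zero
entry. If $\la$ is not an eigenvalue, then the diagonal blocks have no
zero entry at $A_0$, and hence none at $A$.
\end{proof}

The nilpotent case needs more care. Let $T$ be a tree with a root $r$
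and a matching $M$ covering all vertices except $r$. For a vertex $p$,
let $\pi_p$ be the path from $r$ to $p$, and let $j(p)$ be the number
of edges of $M$ with exactly one end on $\pi_p$. Each connected piece
of $T-\pi_p$ is joined to $\pi_p$ by a single edge, and has odd order
exactly when this edge is in $M$. Thus $j(p)$ pieces have odd order,
and $t^{j(p)}$ divides $\chi_{A\setminus\pi_p}$ for all $A\in\pS_T$.
Denote the coefficient of $t^{j(p)}$ by $\theta_p(A)$.

\begin{lemma} \label{odd}
There is a nilpotent matrix $A$ with graph $T$ such that
$\theta_p(A)\ne0$ for all vertices $p$. In particular $A$ is cyclic.
\end{lemma}

\begin{proof}
The last assertion holds because $\theta_r(A)=\det(A\setminus r)$. We
use induction on $\nu$, the case $\nu=0$ being trivial. Contracting $M$
and taking a leaf other than $r$, we see that $T$ is obtained by
attaching a path $v,u,w$ to a rooted tree $H$ of the same kind. Let
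$\pU\subseteq\pS_H$ be the open set of matrices with graph $H$ on which
no $\theta_p$ vanishes. It contains a nilpotent matrix $B_0$. Put
$j=j(v)\le\nu-1$.

Suppose that $B\in\pU$ and that $z^j$ divides $P_B$. The $2$ by $2$
minors of $\adj(tI-B)$ are divisible by $\chi_B$, hence by $t^{2j+1}$.
By \eqref{path},
\[
\chi_{B\setminus r}(t)\,Q_B(t^2)\equiv
\pm\,\theta_v(B)^2\,t^{2j}\prod_{e\in\pi_v}a_e^2 \pmod{t^{2j+1}} .
\]
As $\chi_{B\setminus r}(0)\ne0$, we get $Q_B=z^j\overline Q_B$ with
$\overline Q_B(0)\ne0$.

On $A=(B,x,y)\in\pU\times F^2$ impose the following $\nu$ equations:
$z^j$ divides $P_B$, and $c_1(A)=\cdots=c_{\nu-j}(A)=0$. For any
solution, $z^j$ divides $P_A$ by \eqref{PQ}, so $A$ is nilpotent. Let
$Z$ be a component of the solution set through $A_0=(B_0,0,0)$. Its
dimension is at least $\nu$, whereas $\dim\pN_H=\nu-1$. So $x$ and $y$
do not both vanish identically on $Z$. Dividing \eqref{PQ} by $z^j$ and
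putting $z=-y^2$, we find that
\begin{equation} \label{order}
(-y^2)^{\nu-j}=x^2\,\overline Q_B(-y^2)
\end{equation}
on $Z$. The last factor is a unit at $A_0$. Hence $xy\ne0$ at a general
point $A$ of $Z$, and $A$ has graph $T$.

We have $\theta_u(A)=\theta_w(A)=\theta_v(B)\ne0$. For a vertex $p$ of
$H$, formula \eqref{expand} gives
\[
\theta_p(A)=y^2\theta_p(B)+x^2\rho(B).
\]
Here $\rho=0$ if $v$ lies on $\pi_p$, and otherwise $\rho$ is the
coefficient of $t^{j(p)-1}$ in $\chi_{B\setminus(\pi_p\cup v)}$. If
$\nu-j\ge2$, then \eqref{order} shows that $\theta_p(A)/y^2$ is a unit
at $A_0$, as required.

If $j=\nu-1$, then $H$ consists of the path $\pi_v$ with one leaf
joined to each of its vertices other than $r$. When $v$ is not on
$\pi_p$, the piece of $H-\pi_p$ containing $v$ has even order. So the
$j(p)$ odd pieces survive the deletion of $v$. Thus $\rho=0$, and again
$\theta_p(A)\ne0$.
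\end{proof}

We come to the first main result.

\begin{theorem} \label{forms}
For a graph $G$ with $n$ vertices the following are equivalent:

(a) every cyclic skew-symmetric matrix of size $n$ is orthogonally
similar to a matrix with graph $G$;

(b) $G$ is connected and has a matching with $\lfloor n/2\rfloor$
edges.
\end{theorem}

\begin{proof}
Assume (a). By the two lemmas, applied to a path, there is a cyclic
skew-symmetric matrix with characteristic polynomial $(t^2-1)^{n/2}$ or
$t^n$, according as $n$ is even or odd. Its rank is at least $n-1$, so
$\nu=\lfloor n/2\rfloor$. It is not similar to a direct sum of two
skew-symmetric matrices, as the summands would share an eigenvalue. So
$G$ is connected.

Assume (b). Choose a maximum matching $M$ and a spanning tree $T$
containing $M$. Let $t^df(t^2)$ be the characteristic polynomial of the
given matrix. If $n$ is even, then $f(0)\ne0$, because the kernel has
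even dimension at most one. In this case Lemma \ref{even} gives a point
$(A_0,1)$ of $\hX_G(f)$. If $n$ is odd, Lemma \ref{odd} gives a point
$(A_0,0)$. In both cases $A_0$ is cyclic and its entries on $M$ are
nonzero.

Let $(A,h)$ be a general point of a component through this point. Then
$A$ has the same two properties. By Lemma \ref{finite}, $h$ and the
entries on $E\setminus M$ are nonzero as well. The matrix $h^{-1}A$ has
graph $G$, and it is similar, hence orthogonally similar, to the given
one.
\end{proof}

\begin{corollary} \label{nilp}
Every connected graph without a perfect matching is the graph of a
nilpotent skew-symmetric matrix.
\end{corollary}

\begin{proof}
Fix a vertex $r$ missed by some maximum matching. For a maximum
matching $M$ missing $r$, consider the subgraph induced on
$V(M)\cup\{r\}$, and let $S$ be the vertex set of its connected piece
containing $r$. Choose $M$ so that $S$ is as large as possible.

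Suppose that $V(M)\not\subseteq S$. The vertices missed by $M$ are
pairwise nonadjacent, so one of them, $p\ne r$, is adjacent both to $S$
and to some $u\in V(M)\setminus S$. Replacing the edge of $M$ at $u$ by
$pu$ enlarges $S$, which is impossible.

Hence there is a tree in $G$ with vertex set $V(M)\cup\{r\}$ containing
$M$. Lemma \ref{odd} gives a nilpotent matrix $A_0$ supported on this
tree, with nonzero entries on $M$. By Lemma \ref{finite}, a general
point of a component of $\pN_G$ through $A_0$ has graph $G$.
\end{proof}

\section{Components of the isospectral varieties}
\label{Comp}

Let $G^\circ$ be the spanning subgraph of $G$ whose edges are those
lying in some maximum matching. We call $G$ \emph{admissible} if
$d\ge1$ and $G^\circ$ is connected. Paths, cycles and complete graphs
of odd order are admissible. So are the complete bipartite graphs with
unequal parts, and the trees obtained by subdividing each edge of a
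tree once.

A vertex is \emph{outer} if some maximum matching misses it. It is
\emph{inner} if it is not outer but has an outer neighbour. We need the
Gallai--Edmonds structure theorem \cite[Theorem 3.2.1]{LP}.

\begin{theorem} \label{GE}
Let $D_1,\ldots,D_m$ be the connected pieces of the subgraph induced on
the outer vertices, and let $C$ be the set of vertices which are
neither outer nor inner. Each $D_i$ has a perfect matching after the
deletion of any one vertex. Every maximum matching consists of a
perfect matching of $C$, of $(|D_i|-1)/2$ edges in each $D_i$, and of
edges joining all the inner vertices to distinct $D_i$.
\end{theorem}

For an admissible graph it follows that $C$ is empty. If the graph is
also bipartite, then each $D_i$ is a single vertex. In that case the
two colour classes are the $\nu$ inner vertices and the $\nu+d$ outer
vertices.

There are two kinds of \emph{steps} which enlarge an admissible graph
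$H$:

(I) attach a path $v,u,w$ at an outer vertex $v$;

(II) add an edge, between two old vertices or between an old and a new
vertex, in such a way that $\nu$ does not change.

\noindent
The result is admissible. Indeed, maximum matchings of $H$ extend to
maximum matchings of the new graph. In (I) a maximum matching missing
$v$ can be extended by $vu$ or by $uw$, and in (II) the edge at a new
vertex can be exchanged into a maximum matching. Note that outer
vertices remain outer, and that every new vertex is outer except the
vertex $u$ in (I).

A subgraph $H\subseteq G$ is \emph{conformal} if equality holds in
\begin{equation} \label{conf}
\nu(G)\ge\nu(H)+\nu(G-V(H)).
\end{equation}
For instance, a single outer vertex is an admissible conformal
subgraph.

\begin{lemma} \label{chain}
An admissible graph $G$ can be reached from any admissible conformal
subgraph $H$ by a chain of steps, all intermediate graphs being
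conformal in $G$.
\end{lemma}

\begin{proof}
It suffices to find one step when $H\ne G$. If $H$ is not an induced
subgraph, add a missing edge. By \eqref{conf} this does not change
$\nu$. So assume that $H$ is induced, and put $K=G-V(H)$.

Suppose that an outer vertex $v$ of $H$ has a neighbour $u$ in $K$. A
maximum matching of $K$ must contain an edge $uw$. Otherwise its union
with $vu$ and a maximum matching of $H$ missing $v$ would have
$\nu(G)+1$ edges. Attaching $v,u,w$ gives a conformal subgraph.

In the remaining case, each edge of $G$ which meets $H$ either contains
an inner vertex of $H$ or lies in one of the pieces $D_i$ of $H$. By
Theorem \ref{GE}, a matching has at most $\nu(H)$ such edges. Since
$G^\circ$ is connected, some maximum matching $M$ of $G$ has an edge
$pq$ with $p$ in $K$ and $q$ in $H$. The edges of $M$ which do not meet
$H$ show that $\nu(K-p)=\nu(K)$. By \eqref{conf}, adding $pq$ to $H$ is
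a step of type (II) with conformal result.
\end{proof}

The next three lemmas allow us to compare and to separate components.

\begin{lemma} \label{descent}
Let $X$ be defined by $m$ equations in a vector space, and let $W$ be a
linear subspace which meets every component of $X$ (as it does when the
equations are homogeneous). Assume that the scheme $X\cap W$ is reduced
of codimension $m$ in $W$. Then $X$ is reduced, and is smooth at the
general points of $X\cap W$. Each component of $X\cap W$ lies in a
unique component of $X$, and every component of $X$ arises in this way.
\end{lemma}

\begin{proof}
At a general point of $X\cap W$ the $m$ differentials are independent
on $W$, so $X$ is smooth there, of codimension $m$. A component of $X$
meets $W$ in dimension at least $\dim W-m$, and so contains a component
of $X\cap W$. Thus $X$ is a generically reduced complete intersection,
and hence is reduced.
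\end{proof}

Let $G$ be obtained from $H$ by attaching $v,u,w$. Divide by $z+y^2$ in
\eqref{PQ}, and use square brackets for the polynomial part. The
equations of $\pX_G(f)$ become
\begin{align}
P_B(z)&=\left[\frac{f(z)-x^2Q_B(z)}{z+y^2}\right], \label{quo}\\
x^2Q_B(-y^2)&=f(-y^2). \label{rem}
\end{align}
The first line consists of $\nu-1$ scalar equations. Let
$\si_{uw}\in\Gamma$ have the entry $-1$ at $u$ and $w$ only. It acts by
$(B,x,y)\mapsto(B,-x,y)$.

\begin{lemma} \label{local}
Let $\zeta=-y_0^2\ne0$ be a root of $f$ of multiplicity $m$. Let $B_0$
be a smooth point of $\pX_H(f/(z-\zeta))$ with $Q_{B_0}(\zeta)\ne0$.
Then $\pX_G(f)$ is reduced at $(B_0,0,y_0)$, and the components through
this point form one orbit of $\si_{uw}$. If $m$ is odd, there is only
one such component.
\end{lemma}

\begin{proof}
At this point the equations \eqref{quo} have independent differentials
with respect to $B$. So they define a smooth variety on which $x$ and
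$y-y_0$ are part of a system of local coordinates. Equation \eqref{rem}
reads $x^2=\epsilon(y-y_0)^m$, where $\epsilon$ is a unit fixed by
$\si_{uw}$. In the completed local ring $\epsilon$ is a square. Hence
there is one reduced branch if $m$ is odd. If $m$ is even there are
two, and $\si_{uw}$ interchanges them.
\end{proof}

\begin{lemma} \label{two}
Let $g$ be a monic polynomial of degree $m\ge1$. The cyclic symmetric
matrices with characteristic polynomial $g^2$ form two disjoint
relatively closed sets. Conjugation by an orthogonal matrix preserves
or interchanges these sets according as its determinant is $1$ or $-1$.
\end{lemma}

\begin{proof}
For such a matrix $S$, the matrix $g(S)$ is symmetric, has rank $m$ and
has square zero. Its image is a maximal totally isotropic subspace of
$F^{2m}$ which depends regularly on $S$. These subspaces form two
disjoint closed families, permuted by the orthogonal group through the
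determinant.
\end{proof}

Let $G$ be admissible and $A\in\pS_G$. The polynomial
$\chi_{A\setminus p}$ is divisible by $t^{d-1}$ if $p$ is outer, and by
$t^{d+1}$ if $p$ is inner. Let $\gamma_p(A)$ be the coefficient of this
power of $t$. For nilpotent $A$ we have
$\adj(tI-A)=\sum_jt^{n-1-j}A^j$, and so
\begin{equation} \label{gamma}
\gamma_p(A)=
\begin{cases}
(A^{2\nu})_{pp} & \text{if $p$ is outer},\\
(A^{2\nu-2})_{pp} & \text{if $p$ is inner}.
\end{cases}
\end{equation}

\begin{lemma} \label{key}
Let $G$ be admissible.

(a) $\pN_G$ is reduced, and $\Gamma$ is transitive on its components.

(b) No $\gamma_p$ vanishes identically on a component of $\pN_G$.

(c) If $\pN_G$ is reducible, then it has two components and $G$ is
bipartite. Moreover there is a colour class $U$ of even size such that
$\si\in\Gamma$ interchanges the components if and only if
$\det\si_U=-1$. If $d\ge2$, then $U$ is the class of inner vertices.
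\end{lemma}

Section \ref{Key} is devoted to the proof. Granting the lemma, we
obtain our main theorem.

\begin{theorem} \label{main}
Let $G$ be a connected graph with $n>1$ vertices and no perfect
matching.

(a) $\Gamma$ is transitive on the components of $\pN_G$ if and only if
$G$ is admissible.

(b) Let $G$ be admissible and let $f$ be any monic polynomial of degree
$\nu$. Then $\pX_G(f)$ is a reduced complete intersection of dimension
$|E|-\nu$. It has exactly two components if $G$ is bipartite and
\[
\text{$f$ is a square},\qquad\text{or}\qquad
\text{$d=1$ and $zf$ is a square}.
\]
In all other cases it is irreducible.
\end{theorem}

\begin{proof}
(a) One direction is Lemma \ref{key}(a). Suppose that $G^\circ$ is not
connected. Choose an outer vertex $r$, and a connected piece $K$ of
$G^\circ$ not containing $r$. Every vertex of $G$ is covered by some
maximum matching, so $\nu(K)\ge1$. The form $c_\nu$ involves only the
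edges of $G^\circ$, and is the product of the corresponding forms for
the pieces of $G^\circ$. Let $c$ be the factor belonging to $K$.

The cone $c_1=\cdots=c_{\nu-1}=c=0$ lies in $\pN_G$ and has dimension
at least $|E|-\nu$. So $c$ vanishes on some component of $\pN_G$. Now
take $M$ and $A_0$ from the proof of Corollary \ref{nilp}. As $A_0$ is
supported on a tree with vertex set $V(M)\cup\{r\}$, we have
$c(A_0)=\prod_{e\in M\cap K}a_e^2\ne0$. Since $c$ is
$\Gamma$-invariant, $\Gamma$ is not transitive on the components.

(b) Apply Lemma \ref{descent} to $\hX_G(f)$ and the hyperplane $h=0$.
We find that $\pX_G(f)$ is reduced, and we obtain a
$\Gamma$-equivariant surjection from the set of components of $\pN_G$
to that of $\pX_G(f)$. Also, an open condition on $(A,h)$ which holds
at the general points of $\pN_G$ holds at the general points of
$\hX_G(f)$.

Let $G$ be bipartite. If $f$ is a square, let $U$ be the class of inner
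vertices. If $d=1$ and $zf$ is a square, let $U$ be the class of outer
vertices. For $A\in\pX_G(f)$ the symmetric matrix $(A^2)_U$ has
characteristic polynomial $f$ in the first case and $zf$ in the second.
By \eqref{gamma} and Lemma \ref{key}(b), $(A^2)_U$ is cyclic at the
general points of $\pN_G$, and hence at those of $\pX_G(f)$. By Lemma
\ref{two}, an element $\si$ with $\det\si_U=-1$ preserves no component.
So there are at least two components, and by Lemma \ref{key}(c) exactly
two.

Conversely, let $\pX_G(f)$ be reducible. Then so is $\pN_G$, and the
above surjection is a bijection. Let $U$ be as in Lemma \ref{key}(c).
Either $|U|=\nu$, or $d=1$ and $|U|=\nu+1$. As $|U|$ is even, it
remains to show that every nonzero root of $f$ has even multiplicity.

Suppose that $\zeta\ne0$ has odd multiplicity. In a chain from a single
vertex to $G$, let the last step of type (I) attach $v,u,w$ to $H$ and
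produce $K$. Put $g=f/(z-\zeta)$. The form $Q_B(\zeta h^2)$ on
$\hX_H(g)$ restricts to $\gamma_v$ on $\pN_H$. So $Q_B(\zeta)\ne0$ at
the general points of the reduced scheme $\pX_H(g)$. By Lemma
\ref{local}, $\si_{uw}$ preserves a component $Z$ of $\pX_K(f)$.

Since $\nu(K)=\nu(G)$ and $\pX_K(f)$ is reduced, the general points of
$Z$ are smooth on $\pX_G(f)$. The unique component of $\pX_G(f)$
containing $Z$ is therefore preserved by $\si_{uw}$. But exactly one of
$u,w$ lies in $U$, so $\si_{uw}$ interchanges the components. This is a
contradiction.
\end{proof}

\begin{corollary} \label{prime}
Let $G$ be any graph without isolated vertices. The ideal
$(c_1,\ldots,c_\nu)$ of $F[\pS_G]$ is prime if and only if $G$ is
admissible and either $G$ is not bipartite, or $d\ge2$ and $\nu$ is
odd.
\end{corollary}

\begin{proof}
For admissible graphs take $f=z^\nu$ in the theorem. For the other
graphs $c_\nu$ is a product of two forms of smaller degree, since
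either $c_\nu=\Pf(A)^2$ or $G^\circ$ is not connected. If the ideal
were prime, one of these factors would lie in
$(c_1,\ldots,c_{\nu-1})$. So would $c_\nu$, contrary to Lemma
\ref{finite}.
\end{proof}

We now specialize to bidiagonal matrices.

\begin{corollary} \label{bid}
Let $G$ be the path with $n\ge3$ vertices. If $n$ is odd, then $\pN_G$
has exactly two components, and the open set on which all superdiagonal
entries are nonzero is disconnected. If $n=2s$, then $\pN_G$ has
exactly $4s-4$ components.
\end{corollary}

\begin{proof}
For odd $n$, one of $z^\nu$ and $z^{\nu+1}$ is a square, so there are
two components. Every edge lies outside some maximum matching, so the
open set is dense by Lemma \ref{finite}. On it $(A^2)_U$ is tridiagonal
with nonzero superdiagonal entries, hence cyclic, and Lemma \ref{two}
separates the components.

For $n=2s$ the Pfaffian is the product of the superdiagonal entries in
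odd positions. As noted in \cite[Remark 5.6]{DRZ}, $\pN_G$ is therefore
the union, for $1\le j\le s$, of the products of the nilpotent
varieties of the paths with $2j-1$ and $2s-2j+1$ vertices. At the
general points of the $j$th product only the $(2j-1)$st entry vanishes.
The first and last products have two components, and the others have
four.
\end{proof}

\begin{remark}
For $n=5$, with superdiagonal entries $a_1,\ldots,a_4$, elimination of
$a_4^2$ from $c_1=c_2=0$ gives $(a_1^2+a_2^2)^2+a_2^2a_3^2=0$. The two
components are given by $a_2a_3=\pm i(a_1^2+a_2^2)$, where $i^2=-1$.
Thus for $n=6$ there are eight components, rather than the six stated
in \cite[Remark 5.6]{DRZ}.
\end{remark}

For graphs with a perfect matching we have the following result on
nonsingular matrices.

\begin{proposition} \label{perfect}
Let $G$ be connected with a perfect matching $M$, and let $f(0)\ne0$.
Then $\pX_G(f)$ is reduced, and $\Gamma$ is transitive on its
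components.
\end{proposition}

\begin{proof}
By Lemmas \ref{finite} and \ref{descent} we may replace $G$ by a
spanning tree containing $M$. We use induction on $\nu$, the case
$\nu=1$ being clear. Let $G$ be obtained from $H$ by attaching $v,u,w$.
The section $x=0$ is the disjoint union, over the roots $\zeta$ of $f$,
of the sets
\[
W_\zeta=\{(B,0,y): B\in\pX_H(f/(z-\zeta)),\ y^2=-\zeta\}.
\]
By Lemma \ref{finite}, each component of $\pX_G(f)$ meets some
$W_\zeta$. A component which meets $W_\zeta$ contains a component of
$W_\zeta$, for reasons of dimension. By induction $\Gamma$ is
transitive on the components of $W_\zeta$. Hence Lemma \ref{even} shows
that $Q_B(\zeta)\ne0$ at their general points. By Lemma \ref{local},
$\pX_G(f)$ is generically reduced, hence reduced, and the components
meeting $W_\zeta$ form a single $\Gamma$-orbit $O_\zeta$.

If $\nu=2$, then $G$ is a path and $\pX_G(f)/\Gamma$ is the irreducible
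curve $q_1q_3=f_2$, $q_1+q_2+q_3=f_1$, where $q_j=a_j^2$. If $\nu\ge3$,
a second leaf of the contracted tree gives sets $W'_\zeta$ and orbits
$O'_\zeta$ in the same way. Given roots $\zeta_1\ne\zeta_2$, choose a
root $\zeta$ of $f/((z-\zeta_1)(z-\zeta_2))$. The set $W'_\zeta$ meets
both $W_{\zeta_1}$ and $W_{\zeta_2}$, in matrices supported on $M$. So
$O_{\zeta_1}=O'_\zeta=O_{\zeta_2}$.
\end{proof}

In characteristic $0$, reducedness and Lemma \ref{finite} give a count.
Under the hypotheses of Theorem \ref{main}(b) or Proposition
\ref{perfect}, exactly $2^\nu\nu!$ matrices in $\pX_G(f)$ have
prescribed general entries outside a given maximum matching. Problems 2
and 3 of \cite{DRZ} ask for this count on a path when the prescribed
entries are all equal to $1$. Our argument does not reach these
particular values. Two further questions remain.

\vskip 2mm
\noindent{\bf Problem 1}\quad Suppose that $G$ has a perfect matching,
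$G^\circ$ is connected, and $G$ is not bipartite. Is the ideal
$(c_1,\ldots,c_{\nu-1},\Pf)$ prime?

\vskip 2mm
\noindent{\bf Problem 2}\quad Describe the components of $\pN_G$ when
$G$ is connected but $G^\circ$ is not.

\section{Proof of Lemma \ref{key}}
\label{Key}

We prove (a) and (b) together, by induction on the number of edges.
They are trivial for a single vertex. Otherwise Lemma \ref{chain} shows
that $G$ is obtained by one step from an admissible graph $H$. If the
step has type (II), then $\pN_G\cap\pS_H=\pN_H$, and (a) follows from
Lemma \ref{descent}.

Suppose that the step attaches $v,u,w$. Then $\pN_G$ is given by
\eqref{quo} and \eqref{rem} with $f=z^\nu$, and $Q_B(0)=\gamma_v(B)$.
We separate the two branches of \eqref{rem} by the substitution
$x=y^\nu\xi$. Let $\pU\subseteq\pN_G$ be the open set where
$Q_B(0)Q_B(-y^2)\ne0$. Let $\pY$ be the scheme of triples $(B,y,\xi)$
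which satisfy this inequality, the equations \eqref{quo} with
$x=y^\nu\xi$, and
\begin{equation} \label{xi}
\xi^2Q_B(-y^2)=(-1)^\nu .
\end{equation}
The natural map $\pY\to\pU$ is finite and surjective, and is an
isomorphism over $y\ne0$. For $\si\in\Gamma$ put $\tau=\si_u\si_w$, and
let $\si_H$ be the restriction of $\si$ to $H$. The action of $\Gamma$
lifts to $\pY$ by
\[
(B,y,\xi)\mapsto(\si_HB\si_H,\ \tau y,\ \si_v\si_u\tau^\nu\xi).
\]

The section $\pY_0=\pY\cap\{y=0\}$ is defined by $B\in\pN_H$ and
$\xi^2\gamma_v(B)=(-1)^\nu$. By induction it is an \'etale double cover
of a dense open subset of the reduced scheme $\pN_H$. The elements with
$\si_u=\si_w$ are transitive on its components. At its general points
the $\nu$ equations of $\pY$ have independent differentials with
respect to $(B,\xi)$, so the map $y:\pY\to F$ is smooth there. Thus
each component of $\pY_0$ lies in a unique component of $\pY$. The
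latter is generically reduced, and $y$ does not vanish identically on
it.

Let $Z$ be a component of $\pN_G$. It is a cone, so it meets $x=0$ in
dimension at least $\dim Z-1=\dim\pN_H$. On $\pN_G$ the equation $x=0$
forces $y=0$ and $B\in\pN_H$. Hence $Z$ contains a component of
$\pN_H$, whose general points lie in $\pU$. Choose a component of $\pY$
mapping onto $Z\cap\pU$. It meets $\pY_0$ in dimension $\dim\pN_H$, and
so contains a component of $\pY_0$. It follows that $Z$ is generically
reduced and that $\Gamma$ is transitive on the components of $\pN_G$.
Since $\pN_G$ is a complete intersection, this proves (a).

For (b) it is now enough to find one point of $\pN_G$ where the
$\Gamma$-invariant function $\gamma_p$ is nonzero. If $p$ is outer in
$G$, choose the chain to start from $p$, so that $p$ is outer in $H$
too. If $p$ is inner in $G$, choose any chain. Then $p$ is inner in
$H$, or else the last step has type (I) and $p=u$.

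In a step of type (II), $\gamma_p$ restricts to the function of the
same name on $\pN_H$, and we are done. In a step of type (I), for
$p\ne u$, formula \eqref{expand} gives
\[
\gamma_p(A)=y^2\gamma_p(B)+x^2\rho(B)
=y^2\left(\gamma_p(B)+y^{2\nu-2}\xi^2\rho(B)\right)
\]
with a polynomial $\rho$. If $p=v$ then $\rho=0$, and if $p\ne v$ then
$\nu\ge2$. So the expression in parentheses is nonzero at the general
points of $\pY_0$, and $\gamma_p(A)$ does not vanish identically.
Finally, the constant term of \eqref{PQ} gives
$\gamma_u(A)=P_B(0)=-x^2Q_B(0)/y^2$, which is nonzero on $\pY$ wherever
$y\ne0$. This proves (b).

\medskip

The proof of (c) uses a double cover, on which the action of $\Gamma$
behaves well under restriction to subgraphs. A matrix $A\in\pN_G$ is
nilpotent of rank at most $2\nu$, so the symmetric matrix $A^{2\nu}$
has rank at most one. Put
\[
\tN_G=\{(A,k)\in\pN_G\times F^n:\ k\ne0,\ A^{2\nu}=kk^{\mathsf T}\}.
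\]
By (b) this is an \'etale double cover of a dense open subset of
$\pN_G$. For an outer vertex $p$ we have $k_p^2=\gamma_p(A)$. Where
$\gamma_p\ne0$, a point of $\tN_G$ is the same as a matrix $A$ together
with a square root $k_p$ of $\gamma_p(A)$.

The group $\Gamma$ acts by $(A,k)\mapsto(\si A\si,\si k)$, and $-I$
interchanges the sheets. So $\Gamma$ is transitive on the components of
$\tN_G$. As it is abelian, they all have the same stabilizer
$\Sigma_G$. The stabilizer of a component of $\pN_G$ is
$\pm\Sigma_G$. Let $\Psi_G$ be the group of functions
$\psi:V(G)\to\mathbb Z/2$ for which the character
$\si\mapsto\prod_p\si_p^{\psi(p)}$ is trivial on $\Sigma_G$. We
establish four properties of the functions $\psi\in\Psi_G$.

\medskip
\emph{(i) If $H$ is an admissible conformal subgraph of $G$, then
$\psi|_H\in\Psi_H$. If $d\ge2$, then $\psi$ vanishes at some outer
vertex.}

By Lemma \ref{chain}, it suffices to prove the first assertion for a
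single step. In a step of type (II), extension by zeros embeds $\tN_H$
in $\tN_G$, and its general points are smooth on $\tN_G$ by Lemma
\ref{descent}. So $\si\in\Sigma_G$ whenever $\si_H\in\Sigma_H$. Hence
$\psi|_H\in\Psi_H$, and $\psi$ vanishes at the new vertex if there is
one.

In a step of type (I), let $\tY$ be the double cover of $\pY$ given by
$\kappa^2=Q_B(0)$. By \eqref{expand} we have $\gamma_w(A)=x^2Q_B(0)$.
Therefore the formula $k_w=x\kappa$ identifies the part $y\ne0$ of
$\tY$ with an open subset of $\tN_G$. This identification is
equivariant if $\si$ multiplies $\kappa$ by $\tau\si_v$.

On the section $y=0$ of $\tY$ we use the coordinates $(B,\kappa)$ and
$\eta=\xi\kappa$. The pair $(B,\kappa)$ is a point of $\tN_H$ with
$k_v=\kappa$, and $\eta^2=(-1)^\nu$. So this section consists of two
copies of a dense open subset of $\tN_H$. The element $\si$ acts on
$(B,\kappa)$ as $\tau\si_H$ does, and it multiplies $\eta$ by
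$\si_w\tau^\nu$. Each component of the section lies in a unique
component of $\tY$, on which $y$ is not identically zero. We conclude
that
\begin{equation} \label{stab}
\si\in\Sigma_G\quad\text{whenever}\quad
\tau\si_H\in\Sigma_H\ \text{ and }\ \si_w\tau^\nu=1 .
\end{equation}
Taking $\si_u=\si_w=1$ gives $\psi|_H\in\Psi_H$.

If $d\ge2$, a chain from a single vertex to $G$ must contain a step of
type (II) with a new vertex. This vertex is outer, and by what we have
shown $\psi$ vanishes there.

\medskip
\emph{(ii) On a conformal path with three or five vertices, $\psi$ has
equal values at vertices two steps apart.}

By (i) we may assume that $G$ is this path. If it is $v,u,w$, apply
\eqref{stab} with $(\si_v,\si_u,\si_w)=(-1,1,-1)$. This gives
$\psi(v)=\psi(w)$. If it is $p,q,v,u,w$, then the first case gives
$\psi(p)=\psi(v)=\psi(w)$. Apply \eqref{stab} with $\si_w=1$ and all
other entries equal to $-1$. We get
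$\psi(p)+\psi(q)+\psi(v)+\psi(u)=0$, and so $\psi(q)=\psi(u)$.

\medskip
\emph{(iii) Let $H$ be admissible and bipartite, with an outer vertex
$v$ and an inner vertex $p$. Let $G$ be obtained by attaching $v,u,w$
and adding the edge $pu$. Then $\psi(u)=\psi(w)$.}

The added edge joins two inner vertices, so it does not change $\nu$,
and $G$ is admissible. Note that $\nu\ge2$. Put $b=a_{pu}$ and
$\chi_{B\setminus p}(t)=t^{d+1}R_B(t^2)$. Every cycle through $v,u,p$
has odd length, so its two orientations cancel in the expansion of a
determinant. Hence
\[
\chi_{A\setminus w}=t\chi_B+x^2\chi_{B\setminus v}
+b^2\chi_{B\setminus p},\qquad
P_A=(z+y^2)P_B+x^2Q_B+b^2zR_B .
\]
In particular we still have $\gamma_w(A)=x^2Q_B(0)$.

Repeat the construction of $\tY$ with $x=y^\nu\xi$ and
$b=y^{\nu-1}\beta$. In \eqref{quo} the numerator acquires the term
$-b^2zR_B$, and \eqref{xi} is replaced by
\[
\xi^2Q_B(-y^2)-\beta^2R_B(-y^2)=(-1)^\nu .
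\]
The part $y\xi\ne0$ of the new $\tY$ is again an open subset of
$\tN_G$. Fix $y=0$ and a general point $(B,\kappa)$ of $\tN_H$. The
remaining coordinates run over the conic
\[
\gamma_v(B)\,\xi^2-\gamma_p(B)\,\beta^2=(-1)^\nu ,
\]
which is smooth and irreducible by (b). The map $y:\tY\to F$ is smooth
along this conic. So the conic lies in a unique component of $\tY$, and
$y\xi$ is not identically zero on that component. The element
$\si_{uw}$ fixes $B,y,\kappa$ and changes the signs of $\xi,\beta$. It
preserves the conic, and therefore belongs to $\Sigma_G$. This proves
(iii).

\medskip
\emph{(iv) The sum $\delta(pq)=\psi(p)+\psi(q)$ is the same for all
edges $pq$ of $G$.}

Let $G$ be obtained from $H$ by one step. By (i) and induction,
$\delta$ is constant on the edges of $H$.

Suppose that the step attaches $v,u,w$. This path is conformal, so
$\delta(vu)=\delta(uw)$ by (ii). If $H$ is a single vertex, we are
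done. Otherwise let $u'$ be a neighbour of $v$ in $H$. A maximum
matching of $H$ missing $v$ contains an edge $u'w'$. The path
$w',u',v,u,w$ is conformal, and (ii) gives $\delta(vu)=\delta(vu')$.

Suppose that the step has type (II) and adds the edge $pq$. Assume
first that $p$ is new, or outer in $H$. A maximum matching of $H$
missing $p$ then contains an edge $qw$. The path $p,q,w$ is conformal,
and $\delta(pq)=\delta(qw)$.

There remains the case where $p$ and $q$ are both inner in $H$. If
$\delta=0$ on $H$, then $\psi$ is constant and we are done. We show
that $\delta=1$ on $H$ is impossible. In that case $H$ would be
bipartite. In a chain from a single vertex to $H$, each of $p,q$
appears as the middle vertex of a step of type (I). Say that $q$
appears later, when the path $v,q,w$ is attached to a graph $K$. Then
$p$ is inner in $K$. The graph formed by $K$, this path and the edge
$pq$ is conformal in $G$. By (i) and (iii) we get $\delta(qw)=0$, a
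contradiction. This proves (iv).

\medskip

By (iv), a function $\psi\in\Psi_G$ is constant, or else $G$ is
bipartite and $\psi$ is the indicator function of a colour class. The
characters trivial on $\pm\Sigma_G$ are given by those $\psi\in\Psi_G$
whose support has even size. Their number is the number of components
of $\pN_G$.

If $d=1$, then $n$ is odd. So the constant function $1$ is excluded,
and only one colour class has even size. If $d\ge2$, then (i) excludes
both the constant function $1$ and the class of outer vertices. In
either case there is at most one nontrivial character, and it is
$\si\mapsto\det\si_U$ with $U$ as in (c). The lemma is proved.

\section{Symmetric and general matrices}
\label{Rel}

Let $\mathcal M_G$ be the space of all $n$ by $n$ matrices $A$ such
that $a_{pq}=0$ whenever $p\ne q$ and $pq$ is not an edge. Let
$\mathcal M_G^+$ be its subspace of symmetric matrices. The diagonal
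now takes over the role of the maximum matching, and the only
hypothesis needed on $G$ is that it be connected.

\begin{theorem} \label{sym}
Let $G$ be connected and let $f\in F[t]$ be monic of degree $n$.

(a) The scheme $\chi_A=f$ in $\mathcal M_G$ is a reduced and
irreducible complete intersection of dimension $2|E|$.

(b) The scheme $\chi_A=f$ in $\mathcal M^+_G$ is a reduced complete
intersection of dimension $|E|$. It has exactly two components if $f$
is a square, and is irreducible otherwise.

In both cases a general point of any component is a cyclic matrix whose
entries on the edges of $G$ are all nonzero.
\end{theorem}

\begin{proof}
A nilpotent diagonal matrix is zero. As in Lemma \ref{finite}, the two
schemes are therefore finite and flat over the space of off-diagonal
entries. This gives the dimensions and the nonvanishing of the entries.

First let $G$ be a tree and $f=t^n$. Along with the theorem we prove,
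by induction on $n$, that $\Gamma$ is transitive on the components and
that no $\chi_{A\setminus p}(0)$ vanishes identically. The latter
implies that the general points are cyclic. The case $n=1$ is trivial.

Let $w$ be a leaf with neighbour $v$. Put $B=A\setminus w$, $a=a_{ww}$,
$x=a_{vw}$ and $x'=a_{wv}$, so that $x'=x$ in case (b). We have
$\chi_A=(t-a)\chi_B-xx'\chi_{B\setminus v}$. For any $f$, the equation
$\chi_A=f$ is thus equivalent to
\begin{equation} \label{leaf}
\chi_B=\left[\frac{f+xx'\chi_{B\setminus v}}{t-a}\right],\qquad
f(a)+xx'\chi_{B\setminus v}(a)=0 .
\end{equation}
For $f=t^n$, intersecting with $x=x'=0$ shows that every component
contains a component of the nilpotent variety of $G-w$, with $a=0$. At
a general point of the latter, the first part of \eqref{leaf} defines a
smooth variety. On it $a,x,x'$ (in case (b), $a,x$) are part of a
system of local coordinates. The second part reads $xx'=\epsilon a^n$
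with a unit $\epsilon$.

This equation is reduced. It has one branch in case (a), and also in
case (b) for odd $n$. In case (b) for even $n$ it has two branches,
interchanged by the change of sign at $w$. Reducedness, transitivity,
and irreducibility in case (a) now follow by induction. On each branch
we have, for $p\ne w$,
\[
\chi_{A\setminus p}(0)\equiv-a\chi_{B\setminus p}(0)\pmod{a^n},
\qquad
\chi_{A\setminus w}(0)=-\epsilon a^{n-1}\chi_{B\setminus v}(0).
\]
As $n\ge2$, none of these functions vanishes identically.

We count the components in case (b). If $n$ is even, the variety for
$G-w$ is irreducible, so there are at most two. By Lemma \ref{two}
there are exactly two, and $\si$ interchanges them if and only if
$\det\si=-1$. If $n\ge3$ is odd, there is a single branch. So the
stabilizer of a component contains every $\si$ with
$\det(\si\setminus w)=1$. The same is true for a second leaf, and these
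two subgroups generate $\Gamma$. Hence there is one component.

For arbitrary $G$ and $f$, apply Lemma \ref{descent} first to a
spanning tree and then to the homogenized equations. This proves (a),
reducedness in (b), and the assertion about cyclic matrices. In (b) it
gives one component for odd $n$. For even $n$ it gives at most two, and
if there are two, each $\si$ of determinant $-1$ interchanges them. If
$f$ is a square, there are two by Lemma \ref{two}.

Otherwise $f$ has a root $\zeta$ of odd multiplicity $m$. On the
spanning tree take $a=\zeta$, $x=0$, and a general $B$ with
$\chi_B=f/(t-\zeta)$. Then $\chi_{B\setminus v}(\zeta)\ne0$, because
the form $\chi_{B\setminus v}(\zeta h)$ is nonzero at the general
points of the section $h=0$. So \eqref{leaf} reduces to
$x^2=\epsilon(a-\zeta)^m$, which has one branch. Thus the change of
sign at $w$ preserves a component for the tree. It also preserves the
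unique component for $G$ which contains it. As its determinant is $-1$,
the scheme is irreducible.
\end{proof}

In particular, every cyclic symmetric matrix is orthogonally similar to
one whose off-diagonal pattern is any prescribed connected graph.
Tridiagonal normal forms for symmetric matrices are due to \DJ okovi\'c
and Zhao \cite{DZ}. We also see that the nilpotent symmetric
tridiagonal matrices of size $n$ form an irreducible variety exactly
when $n$ is odd, a point left undecided at the end of \cite{DRZ}.

Finally, let $G$ be a tree. The invariants of the diagonal torus in
$F[\mathcal M_G]$ form a polynomial ring in the diagonal entries $x_p$
and the products $q_e=a_{pp'}a_{p'p}$, one for each edge $e=pp'$. In
these variables
\[
\chi_A(t)=\sum_M\ \prod_{e\in M}(-q_e)\prod_{p\notin V(M)}(t-x_p),
\]
where $M$ runs over all matchings of $G$. Taking torus invariants in
Theorem \ref{sym}(a), we find that the coefficients of
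$t^0,\ldots,t^{n-1}$ generate a prime ideal of $F[x_p,q_e]$, for every
tree. When the tree is a path, the quotient is the quantum cohomology
ring of the flag variety of $\mathrm{SL}_n$, and we recover the
irreducibility theorem of \cite{K2} for this group.

\end{document}
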